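\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\var}{Var}

\title[Polynomials of Ising models via the magnetization]{Concentration for polynomials of contracting Ising models via the magnetization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the concentration theorem of Gheissari, Lubetzky and Peres (2018) for degree-$d$ polynomials of $N$ Ising spins with bounded coefficients. The original proof, and those of G\"otze \emph{et al.}~(2019) and Adamczak \emph{et al.}~(2019) under Dobrushin's condition, proceed by induction on the degree. We instead bound each even moment of the polynomial by a moment of the magnetization of the associated ferromagnet. This gives variance $O(N^d)$ and, at scale $N^{d/2}$, the tail bound $\exp(d-c\,r^{2/d})$ for all $r>0$, under either hypothesis of the original theorem and without its polynomial prefactor.
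\end{abstract}

\maketitle

\section{Introduction}

Polynomials of weakly dependent random signs are expected to fluctuate much as they would if the signs were independent, and the Ising model at high temperature is the basic test case. Given a symmetric matrix of real couplings $\{J_{ij}\}$ with zero diagonal, the zero-field Ising model on $\Omega_N=\{\pm1\}^N$ is the probability measure
\[
\pi(\sigma)=\cZ^{-1}\exp\Big(\sum_{i<j}J_{ij}\sigma_i\sigma_j\Big)\,.
\]
We call an Ising model $\tilde\pi$ a \emph{majorant} of $\pi$ if its couplings satisfy $\tilde J_{ij}\geq|J_{ij}|$ for all $i,j$. The main example is the ferromagnet with couplings $\{|J_{ij}|\}$. Following Gheissari, Lubetzky and Peres~\cite{GLP}, we express high temperature through contraction.

\begin{definition*}
Let $0\leq\theta<1$. An Ising model is \emph{$\theta$-contracting} if it is stationary for a Markov chain on $\Omega_N$ that changes at most one spin per step and has the following property: from any two states at Hamming distance $1$, one step of the chain can be coupled so that the expected Hamming distance is at most $\theta$.
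\end{definition*}

A standard sufficient condition, with $\theta=1-\alpha/N$, is that of Dobrushin,\footnote{We count each pair $\{i,j\}$ once in the Hamiltonian. The sum in~\cite{GLP} must also be read in this way, since otherwise~\eqref{eq:dobrushin} would admit low-temperature Curie--Weiss models.}
\begin{equation}\label{eq:dobrushin}
\max_i\sum_j|J_{ij}|\leq1-\alpha\,.
\end{equation}
Indeed, heat-bath Glauber dynamics picks a uniform site $j$ and sets its spin to $+1$ with probability $\frac12[1+\tanh(\sum_kJ_{jk}\sigma_k)]$. Start two copies that differ only at $i$, and update the same site $j$ using the same uniform random variable. They coalesce if $j=i$. Otherwise, as $\tanh$ is $1$-Lipschitz, they gain a disagreement with probability at most $|J_{ij}|$. The expected distance is thus at most $1-\frac1N+\frac{1-\alpha}N=1-\frac\alpha N$. Since~\eqref{eq:dobrushin} ignores signs, it also makes the ferromagnet with couplings $\{|J_{ij}|\}$ contract at this rate.

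For linear functions, Gaussian concentration under contraction goes back to Marton~\cite{Marton96} (see also~\cite{Luczak,Samson}), who later treated quadratic functions on lattices~\cite{Marton03}. For degree $d$ and coefficients in $[-K,K]$, the main theorem of~\cite{GLP} bounds the variance by $CK^2N^d$, and the probability of a deviation of $rN^{d/2}$ by
\[
CN^{d^2}\exp\big(-C^{-1}(r/K)^{2/d}\big)\,,\qquad C=C(\alpha,d)\,,
\]
provided that~\eqref{eq:dobrushin} holds or, more generally, that the ferromagnet with couplings $\{|J_{ij}|\}$ is $(1-\frac\alpha N)$-contracting. Its proof is an induction on $d$ involving Lipschitz extensions, exit times and mixing times. Daskalakis \emph{et al.}~\cite{DDK} independently obtained similar bounds in the Dobrushin regime from stopped martingales. Under~\eqref{eq:dobrushin}, G\"otze \emph{et al.}~\cite{GSS} removed the factor $N^{d^2}$. They derive a log-Sobolev inequality from approximate tensorization of entropy, and iterate the resulting moment estimates over higher-order differences. Adamczak \emph{et al.}~\cite{AKPS} refined that approach to obtain multilevel tail bounds.

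We prove the following explicit form of the theorem with no induction on the degree. The only result quoted in the proof, beyond the inequalities of Markov and Minkowski, is Hoeffding's lemma for a single bounded random variable.

\begin{maintheorem}\label{thm:main}
Let $\alpha,K>0$ and let $d\geq1$ be an integer. Suppose that the Ising model $\pi$ on $N$ spins satisfies~\eqref{eq:dobrushin} or, more generally, has a $(1-\frac\alpha N)$-contracting majorant. If $f\in\R[\sigma_1,\ldots,\sigma_N]$ has total degree at most $d$ and coefficients in $[-K,K]$, then
\begin{equation}\label{eq:var}
\var_\pi(f)\leq(34d/\alpha)^d\,K^2N^d\,,
\end{equation}
and for all $r>0$,
\begin{equation}\label{eq:tail}
\P_\pi\Big(N^{-d/2}\big|f-\E_\pi[f]\big|\geq r\Big)\leq e^d\exp\bigg(-\frac{\alpha\,r^{2/d}}{400\,K^{2/d}}\bigg)\,.
\end{equation}
\end{maintheorem}

This contains~\cite[Theorem~1]{GLP}, including its final assertion on contracting ferromagnets, with $C=\max\{(34d/\alpha)^d,e^d,400/\alpha\}$.

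\begin{remark}
Write $M=\sum_i\sigma_i$ for the magnetization. The proof rests on the inequality
\[
\E_\pi\big[f^{2k}\big]\leq K^{2k}\,\E_{\tilde\pi}\big[(1+M)^{2dk}\big]\,,
\]
which reduces the theorem to the case of one linear function. Its closest antecedent is the proof of~\cite[Lemma~3.1]{GLP}, where the same termwise comparison with the magnetization bounds the mean of a polynomial of fixed degree. That bound is applied in~\cite{GLP,AKPS} to derivatives of $f$ and their squares, as one input to a longer argument. Our observation is that applying the comparison to all even powers of $f$ itself makes the rest of that argument unnecessary. Expanding an even power for this purpose is familiar from the majorant property of Hardy and Littlewood~\cite{HL}.
\end{remark}

\begin{remark}
The argument is suited to a uniform bound on the coefficients. It does not recover the separate estimates in terms of Hilbert--Schmidt and other tensor norms in~\cite[Theorem~2.1]{GLP} and~\cite{GSS,AKPS}. On the other hand, it uses contraction only to control $M$, and in \S\ref{sec:application} we note that bounded susceptibility can serve instead.
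\end{remark}

\section{Concentration for the magnetization}\label{sec:linear}

We start with the linear case, which is well known. For completeness we include the standard proof by iterating the Laplace transform (cf.~\cite{DGW,Ollivier}).

\begin{proposition}\label{prop:magnetization}
If $\mu$ is a $(1-\frac\alpha N)$-contracting Ising model, then for all $\lambda\in\R$,
\begin{equation}\label{eq:laplace}
\E_\mu\big[e^{\lambda M}\big]\leq e^{2\lambda^2N/\alpha}\,,
\end{equation}
and for all even integers $q\geq2$,
\begin{equation}\label{eq:M-moments}
\E_\mu\big[(1+M)^q\big]\leq(17qN/\alpha)^{q/2}\,.
\end{equation}
\end{proposition}

\begin{proof}[\textbf{\emph{Proof of~\eqref{eq:laplace}}}]
Let $P$ be the transition kernel of the chain and $\theta=1-\alpha/N$. If $g$ is $b$-Lipschitz for the Hamming distance, then the coupling gives $|Pg(\sigma)-Pg(\sigma')|\leq\theta b$ for neighboring $\sigma,\sigma'$, so $Pg$ is $\theta b$-Lipschitz.

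Hoeffding's lemma~\cite{Hoeffding} states that $\E[e^Y]\leq e^{\E[Y]+b^2/2}$ whenever $Y$ takes values in an interval of length $2b$. One step of the chain changes $g$ by at most $b$, so $P(e^g)\leq e^{Pg+b^2/2}$ pointwise. Integrating against the stationary measure $\mu$ and iterating,
\[
\E_\mu[e^g]\leq e^{b^2/2}\,\E_\mu\big[e^{Pg}\big]\leq\cdots\leq\exp\Big(\frac{b^2}2\sum_{s=0}^{t-1}\theta^{2s}\Big)\,\E_\mu\big[e^{P^tg}\big]\,.
\]
Take $g=\lambda M$, for which $b=2|\lambda|$, and $\E_\mu[g]=0$ by spin-flip symmetry. Then $P^tg$ has mean zero and is $\theta^tb$-Lipschitz, so it tends to $0$ as $t\to\infty$. Since $\sum_{s\geq0}\theta^{2s}\leq(1-\theta)^{-1}=N/\alpha$, the bound follows.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of~\eqref{eq:M-moments}}}]
We have $\cosh\lambda\leq e^{\lambda^2/2}$, and $\alpha\leq N$ because $\theta\geq0$. Thus~\eqref{eq:laplace} gives $\E_\mu[\cosh(\lambda(1+M))]\leq e^{3\lambda^2N/\alpha}$. As $x^q\leq q!\cosh x\leq q^q\cosh x$ for even $q$, every $\lambda>0$ satisfies
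\[
\E_\mu\big[(1+M)^q\big]\leq(q/\lambda)^q\,e^{3\lambda^2N/\alpha}\,.
\]
At $\lambda^2=q\alpha/(6N)$ the right-hand side is $(6eqN/\alpha)^{q/2}$, and $6e<17$.
\end{proof}

\section{Concentration for general polynomials}\label{sec:polynomials}

The following lemma, valid at every temperature, passes from the magnetization to an arbitrary polynomial. It relies on the known correlation inequality~\eqref{eq:correlation} (see, e.g.,~\cite{SEM}), which we prove by Ginibre's method of duplicate variables~\cite{Ginibre}.

\begin{lemma}\label{lem:comparison}
Let $\tilde\pi$ be a majorant of $\pi$, and let $f$ have total degree at most $d$ and coefficients in $[-K,K]$. Then for every integer $k\geq1$,
\begin{equation}\label{eq:comparison}
\E_\pi\big[f^{2k}\big]\leq K^{2k}\,\E_{\tilde\pi}\big[(1+M)^{2dk}\big]\,.
\end{equation}
\end{lemma}

\begin{proof}
We first check that every product $m$ of spins, with repetitions allowed, satisfies
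\begin{equation}\label{eq:correlation}
\big|\E_\pi[m]\big|\leq\E_{\tilde\pi}[m]\,.
\end{equation}
Let $\tilde\cZ$ be the normalizing constant of $\tilde\pi$. Substituting $\tau_i=\eta_i\sigma_i$, so that $m(\tau)=m(\eta)m(\sigma)$, we find for either choice of sign that
\begin{align*}
\cZ\tilde\cZ\,\big(\E_{\tilde\pi}[m]\pm\E_\pi[m]\big)
&=\sum_{\sigma,\tau}\big(m(\sigma)\pm m(\tau)\big)\,e^{\sum_{i<j}(\tilde J_{ij}\sigma_i\sigma_j+J_{ij}\tau_i\tau_j)}\\
&=\sum_\eta\big(1\pm m(\eta)\big)\sum_\sigma m(\sigma)\,e^{\sum_{i<j}(\tilde J_{ij}+J_{ij}\eta_i\eta_j)\sigma_i\sigma_j}\,.
\end{align*}
Fix $\eta\in\Omega_N$. Since $\tilde J_{ij}+J_{ij}\eta_i\eta_j\geq0$, expanding the last exponential writes the inner summand as a nonnegative combination of products of spins. Each such product sums over $\sigma\in\Omega_N$ to $0$ or $2^N$, so the inner sum is nonnegative. As $1\pm m(\eta)\geq0$ as well, \eqref{eq:correlation} follows.

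Now put $\sigma_0=1$. Each monomial of degree at most $d$ can be written as $\sigma_{i_1}\cdots\sigma_{i_d}$ with indices in $\{0,\ldots,N\}$. Assigning its coefficient to one such tuple, and zero to the others, gives
\[
f(\sigma)=\sum_{i_1,\ldots,i_d=0}^Na_{i_1,\ldots,i_d}\,\sigma_{i_1}\cdots\sigma_{i_d}\qquad\mbox{with}\qquad|a_{i_1,\ldots,i_d}|\leq K\,.
\]
Hence $f^{2k}$ is a sum of the same form with $q=2dk$ indices and coefficients at most $K^{2k}$ in absolute value. Applying~\eqref{eq:correlation} to each term,
\[
\E_\pi\big[f^{2k}\big]\leq K^{2k}\sum_{i_1,\ldots,i_q=0}^N\E_{\tilde\pi}[\sigma_{i_1}\cdots\sigma_{i_q}]=K^{2k}\,\E_{\tilde\pi}\big[(1+M)^q\big]\,.\qedhere
\]
\end{proof}

In the setting of Theorem~\ref{thm:main}, let $\tilde\pi$ be a $(1-\frac\alpha N)$-contracting majorant of $\pi$. Under~\eqref{eq:dobrushin}, we saw that the ferromagnet with couplings $\{|J_{ij}|\}$ is one. Combining~\eqref{eq:comparison} with~\eqref{eq:M-moments} for $\mu=\tilde\pi$ and $q=2dk$ shows that, for every integer $k\geq1$,
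\begin{equation}\label{eq:f-moments}
\|f\|_{L^{2k}(\pi)}\leq K\,(34dkN/\alpha)^{d/2}\,.
\end{equation}

\begin{proof}[\textbf{\emph{Proof of~\eqref{eq:var}}}]
Use $\var_\pi(f)\leq\E_\pi[f^2]$ and~\eqref{eq:f-moments} with $k=1$.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of~\eqref{eq:tail}}}]
Set $u=\alpha(r/K)^{2/d}/400$. The claimed bound is $e^{d-u}$, so we may assume $u\geq d$. Let $k=\lfloor u/d\rfloor\geq1$, so that $u-d<dk\leq u$. Centering at most doubles the $L^{2k}$ norm, and $2\leq4^{d/2}$, so~\eqref{eq:f-moments} yields
\[
\big\|f-\E_\pi[f]\big\|_{L^{2k}(\pi)}\leq K\,(136dkN/\alpha)^{d/2}\,.
\]
By Markov's inequality for the $2k$-th moment, and since $136/400<1/e$,
\[
\P_\pi\Big(\big|f-\E_\pi[f]\big|\geq rN^{d/2}\Big)\leq\Big(\frac{136\,dk}{400\,u}\Big)^{dk}\leq e^{-dk}\leq e^{d-u}\,.\qedhere
\]
\end{proof}

\section{An application to subcritical Ising models}\label{sec:application}

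The proof of Theorem~\ref{thm:main} is complete, and the Markov chain entered it only through~\eqref{eq:laplace}. One may therefore replace the chain by an inequality of Newman~\cite{Newman}, a consequence of the Lee--Yang theorem: every zero-field Ising model $\tilde\pi$ with nonnegative couplings satisfies
\begin{equation}\label{eq:newman}
\E_{\tilde\pi}\big[e^{\lambda M}\big]\leq\exp\big(\tfrac12\lambda^2\,\E_{\tilde\pi}[M^2]\big)\qquad\mbox{for all $\lambda\in\R$}\,.
\end{equation}

\begin{theorem}\label{thm:susceptibility}
Let $\tilde\pi$ be any majorant of $\pi$, and let $\chi=N^{-1}\E_{\tilde\pi}[M^2]$ be its susceptibility. Then~\eqref{eq:var} and~\eqref{eq:tail} hold with $\alpha=1/\chi$, for every $f$ as in Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
The correlations of $\tilde\pi$ are nonnegative by~\eqref{eq:correlation}, so $\chi\geq1$ and $\alpha\leq N$. By~\eqref{eq:newman}, the bound~\eqref{eq:laplace} holds for $\mu=\tilde\pi$. The proof of~\eqref{eq:M-moments} used only these two facts, so \S\ref{sec:polynomials} applies unchanged.
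\end{proof}

For example, take nearest-neighbor couplings in $[-\beta,\beta]$ on a finite subset of $\Z^n$, where $\beta$ is below the critical inverse temperature of the ferromagnet on $\Z^n$. The free-boundary model with all couplings equal to $\beta$ is a majorant, and its susceptibility is bounded uniformly in the subset~\cite{ABF}. Thus~\eqref{eq:var} and~\eqref{eq:tail} hold with $\alpha=\alpha(n,\beta)>0$ throughout the subcritical regime.

When $\pi$ is itself ferromagnetic, bounded susceptibility is also necessary: taking $\tilde\pi=\pi$, the bound~\eqref{eq:var} for $f=M$ reads $\chi\leq34/\alpha$.

\end{document}
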